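\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}
\usepackage[breaklinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\renewcommand{\emptyset}{\varnothing}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Rec}{Rec}
\newcommand{\id}{\mathrm{id}}
\newcommand{\arc}{\mathrm{arc}}
\newcommand{\Lm}{\mathsf{L}}
\newcommand{\Rm}{\mathsf{R}}
\newcommand{\lmark}{{\vdash}}
\newcommand{\rmark}{{\dashv}}
\newcommand{\bstart}{{\triangleleft}}
\newcommand{\bend}{{\triangleright}}
\DeclareRobustCommand{\stirling}{\genfrac\{\}{0pt}{}}

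\begin{document}

\sloppy

\title{Transforming two-way nondeterministic finite automata to unambiguous finite automata takes $(n!)^2 \, 2^{\Theta(n)}$ states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper shows that every $n$-state two-way nondeterministic finite automaton (2NFA)
has an equivalent one-way unambiguous finite automaton (UFA) with
$\sum_{k=1}^n k! \stirling{n}{k} \frac{n!}{(n-k)!} (k+1)^{n-k} = O(2.52^n (n!)^2)$
states, where $\stirling{n}{k}$ is a Stirling number of the second kind.
The previous upper bound was $2^{n^2-O(n)}$.
The new one matches, up to a factor $O(1.22^n)$, the lower bound
$\rho(n)=\sum_{k=1}^n (k-1)!\,k! \stirling{n}{k}\stirling{n+1}{k}$
of Petrov and Okhotin.
Although $\rho(n)$ is the best bound that the rank method can give,
it is proved not to be tight for any $n \geqslant 3$,
and for $n \geqslant 5$ it is raised to $\rho(n)+\rho(n-4)$.
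Over any fixed alphabet of at least six symbols,
the complexity of the transformation is shown to be $n! \, 2^{\Theta(n)}$.
\end{abstract}

\section{Introduction}

Two-way finite automata recognize only regular languages~\cite{Shepherdson},
but they can be far smaller than one-way automata,
and the size of this difference has been studied for many pairs of models.
For two-way nondeterministic automata (2NFA) with $n$ states,
Kapoutsis~\cite{Kapoutsis,Kapoutsis_thesis} found the exact cost of removing two-way motion:
it is $\binom{2n}{n+1}$ states for a one-way nondeterministic automaton (NFA),
and $2^{n^2-O(n)}$ states for a one-way deterministic automaton (DFA).
Geffert and Okhotin~\cite{GeffertOkhotin,GeffertOkhotin_dfa} showed
that one-way simulations of two-way automata become cheaper over small alphabets.
For simulations that keep two-way motion,
exponential lower bounds on determinization and on complementation over growing alphabets
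have recently been announced~\cite{OpenAI_det,OpenAI_compl}.

Unambiguous finite automata (UFA), which have at most one accepting computation on each string,
lie between DFA and NFA.
Leung~\cite{Leung} proved that they are exponentially separated from both.
The standard tool for lower bounds on their size is the theorem of Schmidt~\cite{Schmidt},
by which the number of states is at least the rank of the communication matrix of the language.
This tool is not always sharp.
Complementation changes the rank by at most one,
and yet it can increase the size of a UFA superpolynomially,
as shown by Raskin~\cite{Raskin} and by G\"o\"os, Kiefer and Yuan~\cite{GoosKieferYuan}.

Petrov and Okhotin~\cite{PO_2dfa} began the study of simulating two-way automata by UFA.
For deterministic two-way automata (2DFA), they gave an upper bound of $2^n \cdot n!$ states,
and the rank of the corresponding matrix
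is $9^n$ up to a polynomial factor~\cite{PPO}.
In the work closest to the present one~\cite{PO},
they considered 2NFA, and proved that a UFA may need
\begin{equation*}
	\rho(n)=\sum_{k=1}^n (k-1)!\,k! \stirling{n}{k}\stirling{n+1}{k}
\end{equation*}
states, a number they estimated as $\Omega(n^{2n+2}/e^{2n})$.
They also proved that Schmidt's theorem cannot give more.
The only upper bound available was the one for DFA, $2^{n^2-O(n)}$.
They asked for the precise tradeoff, and noted that progress on either side would need a new method.

This paper improves both sides.
Let $\tau(n)$ be the least number such that every $n$-state 2NFA, over any alphabet,
has an equivalent UFA with at most $\tau(n)$ states.
It is proved that, for all $n \geqslant 5$,
\begin{equation*}
	\rho(n)+\rho(n-4)
	\;\leqslant\; \tau(n) \;\leqslant\;
	\sum_{k=1}^n k! \stirling{n}{k} \frac{n!}{(n-k)!} (k+1)^{n-k}.
\end{equation*}
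The left-hand side is $\Omega(2.08^n (n!)^2)$, and the right-hand side is $O(2.52^n (n!)^2)$.
Hence $\tau(n)=(n!)^2 \, 2^{\Theta(n)}$,
and a UFA can simulate a 2NFA with far fewer states than a DFA.

The upper bound is established in Section~\ref{section_upper}.
As in the earlier constructions~\cite{Kapoutsis,PO_2dfa},
the one-way automaton guesses what happens at each boundary between two symbols, and verifies its guesses.
Here it guesses the course of a deterministic search in the graph of configurations.
The lower bound in Section~\ref{section_lower} uses, besides the rank,
the fact that the transition matrices of a UFA are nonnegative.
It refutes the natural guess that $\tau(n)=\rho(n)$: this equality holds only for $n \leqslant 2$.
Section~\ref{section_alphabets} shows that the factor $(n!)^2$ is due to large alphabets,
and becomes $n!$ if the alphabet is fixed.
The exact value of $\tau(n)$ is not determined in this paper.

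\section{Definitions}

The models are the same as in~\cite{PO}.
Let $[n]=\{1, \ldots, n\}$, and let $\mathcal{P}(X)$ be the set of subsets of $X$.
For a binary relation $A$ and a set $X$,
let $A^{-1}(X)=\{q \mid (q,r) \in A \text{ for some } r \in X\}$.
The identity relation on $X$ is $\id_X$.
For a statement in square brackets, its truth value, $0$ or $1$, is meant.

\begin{definition}
An \emph{NFA} consists of an alphabet $\Sigma$, a finite set of states,
sets of initial and of accepting states,
and a set of transitions, each labelled with a symbol from $\Sigma$.
A \emph{computation} on a string $w$ is a path of transitions
that begins in an initial state and spells $w$.
It is \emph{accepting} if it ends in an accepting state.
An NFA is a \emph{UFA} if no string has two accepting computations.
\end{definition}

\begin{definition}
A \emph{2NFA} is a quintuple $\mathcal{A}=(\Sigma, Q, Q_0, \delta, F)$,
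with a finite set of states $Q$, initial states $Q_0 \subseteq Q$, accepting states $F \subseteq Q$,
and a transition function
$\delta \colon Q \times (\Sigma \cup \{\lmark, \rmark\}) \to \mathcal{P}(Q \times \{-1,+1\})$,
where $\lmark, \rmark \notin \Sigma$ are the end-markers,
and $\delta(q,\rmark)=\emptyset$ for $q \in F$.
On an input $w$, the tape holds $\lmark w \rmark$.
A \emph{configuration} is a state together with a position on the tape.
If $(r,d) \in \delta(q,a)$, then from the state $q$ at a symbol $a$
the automaton may enter the state $r$ and move its head by $d$.
The initial configurations are the states from $Q_0$ at $\lmark$.
The string $w$ belongs to $L(\mathcal{A})$
if some state from $F$ at $\rmark$ is reachable from an initial configuration.
\end{definition}

The transitions by a symbol $a$ are given by two relations on $Q$,
\begin{equation*}
	\Lm_a=\{(q,r) \mid (r,-1) \in \delta(q,a)\}
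	\quad\text{and}\quad
	\Rm_a=\{(q,r) \mid (r,+1) \in \delta(q,a)\}.
\end{equation*}
The head never leaves the tape, so $\Lm_{\lmark}=\Rm_{\rmark}=\emptyset$.

The Stirling number $\stirling{n}{k}$ counts partitions of $[n]$ into $k$ nonempty parts.
Thus, there are $k!\stirling{n}{k}$ chains
$\emptyset = H_0 \subsetneq H_1 \subsetneq \ldots \subsetneq H_k=[n]$.

\section{Upper bound}\label{section_upper}

Fix a 2NFA $\mathcal{A}=(\Sigma, Q, Q_0, \delta, F)$ with $Q=[n]$.
A DFA simulating $\mathcal{A}$ stores a table describing all computations on the prefix read so far.
The UFA constructed below stores only the answers to some questions about this table.
The questions are chosen deterministically, given the rest of the input,
and this makes the accepting computation unique.

\subsection{Backward tables}

For a string $x \in \Sigma^*$, consider the computations inside $\lmark x$.
Let $S_x$ be the set of states in which $\mathcal{A}$, started in an initial configuration,
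can first leave $\lmark x$ to the right.
Let $T_x$ be the set of pairs $(p,v)$, such that $\mathcal{A}$,
started in the state $p$ at the last symbol of $\lmark x$,
can first leave $\lmark x$ to the right in the state $v$.
Call $x$ \emph{live} if the last symbol of $\lmark x$ is reachable from an initial configuration.
If $x$ is not live, then $S_x=\emptyset$.
A string $xa$, with $a \in \Sigma$, is live if and only if $S_x \neq \emptyset$.

The following function is the transpose of the prefix table
used in~\cite{Kapoutsis_thesis,PO}.

\begin{definition}
The \emph{backward table} of $x$ is the function $h_x \colon Q \to \mathcal{P}(Q)$ given by
\begin{equation*}
	h_x(v)=\begin{cases}
		\emptyset, & \text{if $x$ is not live}, \\
		Q, & \text{if } v \in S_x, \\
		T_x^{-1}(\{v\}), & \text{otherwise}.
	\end{cases}
\end{equation*}
\end{definition}

Every function $h \colon Q \to \mathcal{P}(Q)$ is extended to sets by $h(X)=\bigcup_{v \in X} h(v)$.

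\begin{lemma}\label{table_lemma}
For every $X \subseteq Q$, the set $h_x(X)$ equals $Q$ if and only if $X \cap S_x \neq \emptyset$.
If $x$ is live and $X \cap S_x = \emptyset$, then $h_x(X)=T_x^{-1}(X)$.
\end{lemma}
\begin{proof}
All statements follow directly from the definition,
except that $h_x(X) \neq Q$ when $x$ is live and $X \cap S_x=\emptyset$.
Let $p$ be a state in which $\mathcal{A}$ can first reach the last symbol of $\lmark x$.
Every $v$ with $(p,v) \in T_x$ is in $S_x$, and therefore $p \notin T_x^{-1}(X)=h_x(X)$.
\end{proof}

\subsection{Inquiries and their records}

\begin{definition}
An \emph{inquiry} is a deterministic procedure
that examines an unknown function $h \colon Q \to \mathcal{P}(Q)$.
It maintains a set $H$, initially empty.
At each step, it either halts with an answer \emph{yes} or \emph{no},
or \emph{asks about} a state $v$ that it has not asked about before,
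in which case $H$ is replaced with $H \cup h(v)$.
The successive values of $H$ are all it learns about $h$.
Once $H=Q$, it must halt, and it may answer \emph{yes} only if $H=Q$.
\end{definition}

A run of an inquiry is summarized by listing the questions that enlarged $H$.
The other questions are only grouped by the value of $H$ at the time they were asked.

\begin{definition}
A \emph{record} is a tuple
\begin{equation*}
	\sigma=(Z_0;\; v_1, H_1, Z_1;\; \ldots;\; v_{k-1}, H_{k-1}, Z_{k-1};\; v_k, H_k),
\end{equation*}
where $\emptyset=H_0 \subsetneq H_1 \subsetneq \ldots \subsetneq H_k=Q$,
and $Z_0, \{v_1\}, Z_1, \ldots, Z_{k-1}, \{v_k\}$ are pairwise disjoint subsets of $Q$.
A function $h$ \emph{fits} $\sigma$ if
\begin{equation*}
	h(Z_{j}) \subseteq H_{j}
	\quad\text{and}\quad
	H_{j} \cup h(v_{j+1})=H_{j+1}
	\qquad (0 \leqslant j < k).
\end{equation*}
\end{definition}

Every run that ends with $H=Q$ has a record:
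$H_0, \ldots, H_k$ are the distinct values taken by $H$,
the question $v_j$ is the one that changed $H_{j-1}$ to $H_j$,
and $Z_j$ is the set of questions that left $H$ equal to $H_j$.
For an inquiry $I$, let $\Rec(I)$ be the set of records
of all its runs with the answer \emph{yes}, taken over all functions $h$.

\begin{lemma}\label{record_lemma}
If $I$ answers \emph{yes} on $h$, then $h$ fits exactly one record in $\Rec(I)$.
Otherwise, it fits none.
\end{lemma}
\begin{proof}
If the answer is \emph{yes}, then $h$ fits the record of its own run.
Conversely, let $h$ fit the record $\sigma \in \Rec(I)$ of the run on some function $h'$.
The runs on $h$ and on $h'$ coincide, by induction on the number of steps.
Indeed, if they have coincided so far and $H=H_j \neq Q$,
then both ask the same next question, which is either in $Z_j$ or equal to $v_{j+1}$.
Since $h$ fits $\sigma$, the new value of $H$ is the same in both runs.
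Hence, $I$ answers \emph{yes} on $h$, and $\sigma$ is the record of this run.
\end{proof}

\subsection{Construction of the UFA}

The key fact is that every record of $h_{xa}$ can be tested by an inquiry about $h_x$.
The inquiry searches backwards among the configurations at the symbol $a$.

Let $a \in \Sigma \cup \{\rmark\}$.
For $Y \subseteq Q$, let $\cl(Y)$ be the set of states $q$,
such that $\mathcal{A}$, started in $q$ at the last symbol of $\lmark xa$,
can reach a state from $Y$ at the same position in zero or more steps, without leaving $\lmark xa$.
This is the least set $C$ that contains $Y$ and satisfies $\Lm_a^{-1}(T_x^{-1}(C)) \subseteq C$.

The \emph{search for $a$} maintains, besides $H$, a set $C \subseteq Q$, initially empty.
It works in phases, and keeps $H$ and $C$ from one phase to the next.
The \emph{phase for a set $Y$} is as follows.
\begin{enumerate}
\item	Add $Y$ to $C$.
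\item	While $H \neq Q$ and $C$ contains a state that has not been asked about,
	ask about the least such state, and then add $\Lm_a^{-1}(H)$ to $C$.
\end{enumerate}

\begin{lemma}\label{search_lemma}
Let $x$ be live, and let the search for $a$ run on $h_x$
through the phases for $Y_1 \subseteq \ldots \subseteq Y_i$,
where the first $i-1$ phases end with $H \neq Q$.
If $\cl(Y_i) \cap S_x \neq \emptyset$, then the last phase ends with $H=Q$.
Otherwise, it ends with $H \neq Q$ and $C=\cl(Y_i)$.
\end{lemma}
\begin{proof}
Let $K$ be the set of states asked about so far, so that $K \subseteq C$ and $H=h_x(K)$.
As long as $H \neq Q$, Lemma~\ref{table_lemma} gives $H=T_x^{-1}(K)$,
and hence, by induction, $C \subseteq \cl(Y_i)$.
Thus $K \subseteq \cl(Y_i)$ at all times.

If the phase ends with $H=Q$, then $K$ meets $S_x$ by Lemma~\ref{table_lemma}, and so does $\cl(Y_i)$.
If it ends with $H \neq Q$, then $K=C$, this set is disjoint from $S_x$,
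and it contains both $Y_i$ and $\Lm_a^{-1}(T_x^{-1}(C))$.
Then $C=\cl(Y_i)$.
\end{proof}

\begin{lemma}\label{step_lemma}
For every symbol $a \in \Sigma$ and every record $\sigma'$, there is an inquiry $I_{a,\sigma'}$
that, for all $x$, answers \emph{yes} on $h_x$ if and only if $h_{xa}$ fits $\sigma'$.
There is also an inquiry $I_{\rmark}$
that, for all $x$, answers \emph{yes} on $h_x$ if and only if $x \in L(\mathcal{A})$.
\end{lemma}
\begin{proof}
Let $\sigma'=(Z'_0;\; v'_1, H'_1, Z'_1;\; \ldots;\; v'_k, H'_k)$.
For $1 \leqslant i \leqslant 2k$,
let $X_i$ be the union of the first $i$ sets in the list
$Z'_0, \{v'_1\}, Z'_1, \ldots, Z'_{k-1}, \{v'_k\}$.
A function $h$ fits $\sigma'$ if and only if $h(X_i)=H'_{\lfloor i/2 \rfloor}$ for all $i$.

The inquiry $I_{a,\sigma'}$ runs the search for $a$,
with the phases for $\Rm_a^{-1}(X_1), \ldots, \Rm_a^{-1}(X_{2k})$.
After each phase $i<2k$, it proceeds only if $H \neq Q$ and $C=H'_{\lfloor i/2 \rfloor}$,
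and answers \emph{no} otherwise.
After the last phase, it answers \emph{yes} if and only if $H=Q$.

If $S_x=\emptyset$, then $H$ never becomes $Q$, and the answer is \emph{no}.
This is correct, because $xa$ is not live, and so $h_{xa}$ fits no record.
Let $S_x \neq \emptyset$, so that both $x$ and $xa$ are live.
For every $X \subseteq Q$, the set $\cl(\Rm_a^{-1}(X))$ equals $T_{xa}^{-1}(X)$,
and it meets $S_x$ if and only if $X$ meets $S_{xa}$.
By Lemmata~\ref{table_lemma} and~\ref{search_lemma},
the $i$-th phase, if it is reached, ends with $H=Q$ when $h_{xa}(X_i)=Q$,
and otherwise ends with $H \neq Q$ and $C=h_{xa}(X_i)$.
As $H'_j \neq Q$ for $j<k$,
the answer is \emph{yes} exactly when $h_{xa}(X_i)=H'_{\lfloor i/2 \rfloor}$ for all $i$.

The inquiry $I_{\rmark}$ runs the search for $\rmark$ with a single phase for $F$,
and answers \emph{yes} if and only if $H=Q$.
By the same lemmata, this happens exactly when $\cl(F)$ meets $S_x$,
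that is, when $x$ is accepted.
\end{proof}

\begin{theorem}\label{upper_theorem}
For every 2NFA with $n$ states, there is a UFA recognizing the same language,
with the number of states equal to
\begin{equation*}
	U(n)=\sum_{k=1}^n k! \stirling{n}{k} \frac{n!}{(n-k)!} (k+1)^{n-k}.
\end{equation*}
\end{theorem}
\begin{proof}
The states are the records.
A record is initial if $h_\epsilon$ fits it.
There is a transition from $\sigma$ to $\sigma'$ by $a$ if $\sigma \in \Rec(I_{a,\sigma'})$.
The set of accepting states is $\Rec(I_{\rmark})$.

The number of computations on $x$ that end in $\sigma$ equals $[h_x \text{ fits } \sigma]$.
For $x=\epsilon$, this holds by definition.
If it holds for $x$, then the number of computations on $xa$ ending in $\sigma'$
is the number of records in $\Rec(I_{a,\sigma'})$ that $h_x$ fits.
By Lemmata~\ref{record_lemma} and~\ref{step_lemma}, this number is $[h_{xa} \text{ fits } \sigma']$.
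In the same way, the number of accepting computations on $x$ is $[x \in L(\mathcal{A})]$.
So the automaton is unambiguous and recognizes $L(\mathcal{A})$.

For a given $k$, there are $k!\stirling{n}{k}$ choices of the chain $H_0, \ldots, H_k$,
and $n!/(n-k)!$ choices of $v_1, \ldots, v_k$.
Each of the other $n-k$ states is put into one of $Z_0, \ldots, Z_{k-1}$, or into none of them.
\end{proof}

\subsection{Asymptotics of the bounds}

Let $b_n=\sum_{k} k!\stirling{n}{k}$ be the number of ordered partitions of $[n]$.
It is known that $b_n \sim n!/(2 (\ln 2)^{n+1})$, see~\cite{FlajoletSedgewick}.

\begin{theorem}\label{asymptotics_theorem}
$U(n)=O(2.52^n (n!)^2)$.
Furthermore, $b_n^2/n \leqslant \rho(n) \leqslant b_n^2$,
and hence $\rho(n)=\Omega(2.08^n (n!)^2)$.
\end{theorem}
\begin{proof}
For each $k$,
\begin{equation*}
	\sum_{n \geqslant k} \frac{n!}{(n-k)!} (k+1)^{n-k} \frac{s^n}{n!} = s^k e^{(k+1)s}
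	\quad\text{and}\quad
	\sum_{n \geqslant k} k! \stirling{n}{k} \frac{t^n}{n!} = (e^t-1)^k.
\end{equation*}
All terms are nonnegative for $s,t>0$, and therefore
\begin{equation*}
	U(n) \frac{(st)^n}{(n!)^2} \leqslant e^s \sum_{k \geqslant 1} \big(s e^s (e^t-1)\big)^k.
\end{equation*}
For $s=0.475$ and $t=0.836$, the series converges, because $s e^s (e^t-1)<0.999$.
Since $1/(st)<2.52$, the first statement follows.

Let $a_k=k!\stirling{n}{k}$.
The recurrence $\stirling{n+1}{k}=k\stirling{n}{k}+\stirling{n}{k-1}$ yields
$\rho(n)=\sum_{k=1}^n a_k(a_k+a_{k-1})$.
This is at most $b_n^2$,
and at least $\sum_k a_k^2 \geqslant b_n^2/n$ by the Cauchy--Schwarz inequality.
Finally, $(\ln 2)^{-2}>2.08$.
\end{proof}

Together with the bound $\tau(n) \geqslant \rho(n)$ from~\cite{PO}, this gives the order of growth.

\begin{corollary}
$\tau(n)=(n!)^2 \, 2^{\Theta(n)}$.
\end{corollary}

\section{Lower bound}\label{section_lower}

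One might hope to refine the above construction down to $\rho(n)$ states,
because this is possible at any single boundary.
Given $x$ and $y$, let $X_1$ be the set of states
from which $\mathcal{A}$ accepts without leaving $y\rmark$, starting at its first symbol.
Let $H_i=h_x(X_i)$, and obtain $X_{i+1}$ by adding to $X_i$
all states from which $\mathcal{A}$ can leave $y\rmark$ to the left in a state from $H_i$.
If $xy$ is accepted, then both chains start with nonempty sets and grow strictly until $H_k=Q$.
The pairs $(x,y)$ with given chains form a rectangle,
and the number of possible pairs of chains is $\sum_k a_k(a_k+a_{k+1})=\rho(n)$.

This section shows that such optimal choices cannot be made consistently at all boundaries.
First, a reachability problem of constant size is shown to need more states than its rank.
Then the excess is multiplied by $\rho(n-4)$.

\subsection{The witness language and its 2NFA}

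The witness $\mathcal{A}_n$ has the set of states $[n]$, with $Q_0=F=\{1\}$.
Its alphabet $\Gamma_n$ consists of all pairs $a=(\Lm_a,\Rm_a)$ of relations on $[n]$,
and each symbol specifies the transitions by it.
At the end-markers, $\Rm_{\lmark}=\{(1,1)\}$ and $\Lm_{\rmark}=\emptyset$.
Let $W_n=L(\mathcal{A}_n)$.

For relations $A$ and $B$ on $[n]$, the \emph{block} $\langle A,B \rangle$
is the two-symbol string $(\id_{[n]}, A)(B, \id_{[n]})$.
The configurations at its first symbol are the \emph{left terminals} $1, \ldots, n$,
and those at its second symbol are the \emph{right terminals} $1', \ldots, n'$.
The block has arcs $i \to j'$ for $(i,j) \in A$, and arcs $i' \to j$ for $(i,j) \in B$.
A pair of arcs $i \to i'$ and $i' \to i$ is called a \emph{wire}.
In a string of blocks, each right terminal is linked in both directions
to the corresponding left terminal of the next block, so the two may be identified.
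Such a string is in $W_n$ if and only if it has a path
from the terminal $1$ of its first block (the \emph{source})
to the terminal $1'$ of its last block (the \emph{sink}).

Let $M^{(m)}$ be the following matrix.
Its rows are the pairs $(s,A)$ and its columns are the pairs $(B,Z)$,
where $s \in [m]$, $Z \subseteq [m]$, and $A,B$ are relations on $[m]$.
An entry is $1$ if the block $\langle A,B \rangle$ has a path
from $s$ to some $z'$ with $z \in Z$, and is $0$ otherwise.
This matrix contains the one whose rank is computed in~\cite{PO}.

\begin{oldtheorem}[{Petrov and Okhotin~\cite[Sect.~3]{PO}}]\label{PO_theorem}
$\rank M^{(m)} \geqslant \rho(m)$ for all $m \geqslant 1$.
\end{oldtheorem}

The prefixes $\langle \{(1,s)\},\emptyset \rangle (\id_{[n]},A)$
and the suffixes $(B,\id_{[n]}) \langle Z \times \{1\},\emptyset \rangle$
exhibit $M^{(n)}$ as a submatrix of $([xy \in W_n])_{x,y}$.

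\subsection{Linear representations}

A \emph{representation} of dimension $N$ of a function $f \colon \Sigma^* \to \mathbb{R}$
consists of a row $\alpha$, a column $\beta$,
and a morphism $\mu$ from $\Sigma^*$ to real $N \times N$ matrices,
such that $f(w)=\alpha\mu(w)\beta$ for all $w$.
It is \emph{nonnegative} if all entries of $\alpha$, $\beta$ and $\mu(a)$, for $a \in \Sigma$, are nonnegative.
Both $\mu$ and $f$ are extended by linearity to linear combinations of strings.
The \emph{rank} of $f$ is the rank of the matrix $(f(xy))_{x,y}$.
The following facts are classical.

\begin{oldtheorem}[{see Berstel and Reutenauer~\cite[Ch.~2]{BerstelReutenauer}}]\label{minimal_theorem}
The least dimension of a representation of $f$ is its rank.
In a representation of this dimension, called \emph{minimal},
the rows $\alpha\mu(x)$ span the whole space, and so do the columns $\mu(y)\beta$.
For every representation of $f$, a change of basis makes $\mu$ block-triangular
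with three diagonal blocks, the outer two possibly empty,
where the middle one is the morphism of a minimal representation of $f$.
\end{oldtheorem}

Thus, in a minimal representation, for every linear combination of strings $z$,
\begin{equation}\label{eq_rank_in_minimal}
	\rank \mu(z) = \rank (f(xzy))_{x,y}.
\end{equation}
In particular, strings that are interchangeable in all contexts have equal matrices.

The transition matrices of a UFA form a nonnegative representation
of the characteristic function of its language.
Schmidt's theorem~\cite{Schmidt} is the resulting inequality between the number of states and the rank.
Nonnegativity will be used through the following consequence
of the normal form of nonnegative idempotent matrices.

\begin{oldtheorem}[Flor~\cite{Flor}]\label{Flor_theorem}
Every nonnegative idempotent matrix of rank $r$ is a product $CD$ of nonnegative matrices,
where $C$ has $r$ columns and $D$ has $r$ rows.
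\end{oldtheorem}

\subsection{Reachability on three wires}

Let $\Delta$ be the set of blocks $\langle A,B \rangle$ with $A,B \subseteq [3] \times [3]$,
each regarded as a single symbol.
For $w \in \Delta^*$, let $\gamma(w)=1$ if $w$ has a path from the source to the sink,
and $\gamma(w)=0$ otherwise; in particular, $\gamma(\epsilon)=1$.
Let $d$ be the rank of $\gamma$.

Denote by $S(x) \subseteq [3]$ the set of terminals at the right end of $x$
that are reachable from the source within $x$.
Symmetrically, $S'(y)$ is the set of terminals at the left end of $y$
from which the sink is reachable within $y$.
The block $\arc_{ij}=\langle \id_{[3]} \cup \{(i,j)\}, \id_{[3]} \rangle$
keeps the three wires and adds an arc from the $i$-th wire to the $j$-th.
For $S \subseteq [3]$, let $x_S=\langle \{1\} \times S, \emptyset \rangle$.
For $i \in [3]$ and $\xi,\eta \in \{0,1\}$, with $j<k$ the other two elements of $[3]$, let
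\begin{equation*}
	x_{i,\xi\eta}=x_{\{i\}} \, (\arc_{jk})^{\xi} \, (\arc_{kj})^{\eta}.
\end{equation*}

The function $\gamma$ is universal in the following sense.

\begin{lemma}\label{universal_lemma}
Let two directed graphs be joined by three wires and by nothing else.
Let the first contain a starting vertex, and let the second contain a set of target vertices.
Then a target is reachable from the start if and only if $\gamma(\widetilde{x}\widetilde{y})=1$,
where $\widetilde{x} \in \Delta^*$ depends only on the first graph,
and $\widetilde{y} \in \Delta^*$ only on the second.
\end{lemma}
\begin{proof}
Let $S$ be the set of wires reachable from the start within the first graph.
The string $\widetilde{x}$ is $x_S$,
followed by $\arc_{ij}$ for all $i,j$ such that the first graph has a path from the $i$-th wire to the $j$-th.
The string $\widetilde{y}$ is defined symmetrically.
\end{proof}

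The linear relation in the next proof is a case of~\cite[Lemma~2]{PO}.

\begin{lemma}\label{thirteen_lemma}
$d \leqslant 13$.
\end{lemma}
\begin{proof}
The row $(\gamma(xy))_y$ is zero if $S(x)=\emptyset$.
Otherwise, it is determined by $S(x)$
and by the paths in $x$ between the right-end terminals outside $S(x)$.
So every nonzero row is the row of one of 16 strings:
the four $x_S$ with $|S| \geqslant 2$, and the twelve $x_{i,\xi\eta}$.

Fix $i$ and $y$, and let $g_{\xi\eta}=\gamma(x_{i,\xi\eta}\,y)$.
Identify the terminals along each wire of the blocks $\arc_{jk}$ and $\arc_{kj}$.
A simple path cannot use both $j \to k$ and $k \to j$, hence $g_{11}=\max(g_{10},g_{01})$.
Suppose that $g_{10}=g_{01}=1$ and $g_{00}=0$.
Then the first of the two simple paths reaches $j$ before using $j \to k$,
and the second continues from $j$ to the sink after using $k \to j$.
These two parts give $g_{00}=1$, a contradiction.
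Hence $g_{00}=\min(g_{10},g_{01})$, and so $g_{11}=g_{10}+g_{01}-g_{00}$.
Thus, the three rows of $x_{i,11}$ are linear combinations of the other 13.
\end{proof}

The proof of the next lemma uses an invariant cone,
as is usual in the theory of positive realizations~\cite{BenvenutiFarina},
followed by a fooling set argument~\cite{Birget}.

\begin{lemma}\label{three_wires_lemma}
Every nonnegative representation of $\gamma$ has dimension at least $d+1$.
\end{lemma}
\begin{proof}
Suppose that $(\alpha,\mu,\beta)$ is a nonnegative representation of dimension $d$, so that it is minimal.
Call a function on $\Delta^*$ \emph{admissible}
if it is of the form $x \mapsto \alpha\mu(x)\theta$, for a nonnegative column $\theta$.
If $\phi$ is admissible, then so is $x \mapsto \phi(xw)$, for every $w \in \Delta^*$.

For a block $b=\langle A,B \rangle$, let $b^*=\langle A^{-1},B^{-1} \rangle$
be its mirror image with all arcs reversed.
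Then $\gamma(b_1 \ldots b_\ell)=\gamma(b_\ell^* \ldots b_1^*)$.
Therefore, $(\beta^T, \; b \mapsto \mu(b^*)^T, \; \alpha^T)$
is another nonnegative minimal representation of $\gamma$, called the \emph{mirror} one.

\begin{claim}\label{two_wires_claim}
For the given representation or for the mirror one,
the three functions $x \mapsto [S(x) \cap \{1,2\}=J]$, with $\emptyset \neq J \subseteq \{1,2\}$,
are admissible.
\end{claim}
\begin{proof}
Let $o=\langle \id_{[2]},\id_{[2]} \rangle$ be the block with two wires.
A simple path from the source to the sink crosses $o$ an odd number of times,
using each wire at most once, and thus it crosses $o$ exactly once.
Hence $\gamma(xoy)=[J \cap J' \neq \emptyset]$,
where $J=S(x) \cap \{1,2\}$ and $J'=S'(y) \cap \{1,2\}$.
With the nonempty sets listed as $\{1\}$, $\{2\}$, $\{1,2\}$,
these values form the nonsingular matrix
\begin{equation*}
	G=\begin{pmatrix} 1&0&1 \\ 0&1&1 \\ 1&1&1 \end{pmatrix}.
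\end{equation*}
By~\eqref{eq_rank_in_minimal}, the matrix $\mu(o)$ has rank 3,
and it is idempotent, because $oo$ and $o$ are interchangeable.
Let $\mu(o)=CD$ be its factorization from Theorem~\ref{Flor_theorem}.
Since the columns $D\mu(y)\beta$ span $\mathbb{R}^3$,
the row $\alpha\mu(x)C$ depends only on $J$, and is zero for $J=\emptyset$.
Let $\Phi$ be the $3 \times 3$ matrix made of these rows.
Similarly, the columns $D\mu(y)\beta$ make up a matrix $\Psi$.
Both are nonnegative, and $G=\Phi\Psi$.

Let $K \subseteq \mathbb{R}^3$ be the cone generated by the columns of $\Phi$.
It has three extreme rays and contains the columns of $G$.
Its elements $(\phi_1,\phi_2,\phi_{12})$, viewed as functions of $J$, are admissible.
If a block $b$ has no arcs at the terminals $3$ and $3'$, then $\mu(b)=\mu(o)\mu(b)$,
and therefore $\alpha\mu(xb)C=\alpha\mu(x)C \cdot D\mu(b)C$.
Taking the block that exchanges the two wires,
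and the block that adds an arc from the first to the second,
we see that $K$ is invariant under the two maps
\begin{equation*}
	(\phi_1,\phi_2,\phi_{12}) \mapsto (\phi_2,\phi_1,\phi_{12})
	\quad\text{and}\quad
	(\phi_1,\phi_2,\phi_{12}) \mapsto (\phi_{12},\phi_2,\phi_{12}).
\end{equation*}

The first map is an involution that permutes the extreme rays.
It cannot fix all three, as they span $\mathbb{R}^3$.
So $K$ has nonnegative generators $(p,q,r)$, $(q,p,r)$ and $(s,s,t)$, with $p>q$.
The vector $(1,0,1) \in K$ is a combination of the generators with zero second coordinate,
which forces $q=0$. After scaling, $p=1$.

If $s=0$, then $K$ is defined by the inequalities
$\phi_1,\phi_2 \geqslant 0$ and $\phi_{12} \geqslant r(\phi_1+\phi_2)$.
The second map takes $(0,1,r)$ to $(r,1,r)$, so that $r \geqslant r(r+1)$, and $r=0$.
Then $K$ contains the three unit vectors, as claimed.

If $s>0$, assume that $s=1$.
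Now $(1,0,1)$ must be a multiple of $(1,0,r)$, so $r=1$.
The second map takes $(1,1,t)$ to
\begin{equation*}
	(t,1,t)=c_1(1,0,1)+c_2(0,1,1)+c_3(1,1,t),
	\quad\text{with } c_1,c_2,c_3 \geqslant 0.
\end{equation*}
Subtracting the third coordinate from the sum of the first two gives $c_3(2-t)=1$.
Hence $t<2$, and $c_1=t-c_3=-(1-t)^2/(2-t)$, which is nonnegative only for $t=1$.
So the columns of $\Phi$ are those of $G$, up to order and scaling,
and $\Psi=\Phi^{-1}G$ has exactly one nonzero entry in each row and column.
For the mirror representation, the role of $\Phi$ is played by $\Psi^T$,
and so its cone contains the three unit vectors.
\end{proof}

Assume that the claim holds for $(\alpha,\mu,\beta)$.
By appending blocks that permute the wires,
the functions $[i \in S(x), k \in S(x)]$ and $[i \in S(x), k \notin S(x)]$
are admissible for all $i \neq k$.
Hence, whenever $\{i,j,k\}=[3]$, the following functions are admissible:
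\begin{align*}
	\phi^+_{jk}(x) &= [\, i \in S(x\,\arc_{ij}), \; k \in S(x\,\arc_{ij}) \,], \\
	\phi^-_{jk}(x) &= [\, i \in S(x\,\arc_{ij}), \; k \notin S(x\,\arc_{ij}) \,], \\
	\psi_{jk}(x) &= [\, j \in S(x), \; k \in S(x) \,].
\end{align*}
Let $j<k$.
The functions $\phi^\pm_{jk}$ and $\phi^\pm_{kj}$ vanish if $S(x)=\{j\}$ or $S(x)=\{k\}$.
On the strings $x_{i,\xi\eta}$, their values are as follows.
\begin{equation*}
	\begin{array}{c|cccc}
		& \phi^+_{jk} & \phi^+_{kj} & \phi^-_{jk} & \phi^-_{kj} \\ \hline
		x_{i,10} & 1&0&0&1 \\
		x_{i,11} & 1&1&0&0 \\
		x_{i,01} & 0&1&1&0 \\
		x_{i,00} & 0&0&1&1
	\end{array}
\end{equation*}
For each $i$, take the four pairs of a string and a function on the diagonal of this table,
and also the pair $(x_{\{j,k\}}, \psi_{jk})$.
This gives 15 pairs $(x,\phi)$, each with $\phi(x)=1$.
Any two distinct pairs $(x,\phi)$ and $(x',\phi')$ satisfy $\phi(x')\phi'(x)=0$.
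Within one table, this holds by inspection;
for different tables, it holds by the vanishing noted above;
and $\psi_{jk}$ is zero on the strings from all other pairs.

For each pair $(x,\phi)$, with $\phi$ given by a column $\theta$,
choose a coordinate in which both $\alpha\mu(x)$ and $\theta$ are positive.
If two pairs had the same coordinate, both $\phi(x')$ and $\phi'(x)$ would be positive.
Therefore, $d \geqslant 15$, contrary to Lemma~\ref{thirteen_lemma}.
\end{proof}

\subsection{Three tracks}

Let $n \geqslant 5$ and $m=n-4$.
Divide the states of $\mathcal{A}_n$ into three \emph{tracks}:
the first track is $\{5, \ldots, n\}$, the second is $\{4\}$, and the third is $\{1,2,3\}$.
Let $\Theta \subseteq \Gamma_n$ be the set of symbols that have no transition from any track to a later track.
Define two blocks,
\begin{equation*}
	\bstart \text{ with the arcs } 1 \to 5', \; 4' \to 4, \; 4 \to 1',
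	\qquad
	\bend \text{ with the arcs } 5 \to 5', \; 5' \to 4, \; 1 \to 1',
\end{equation*}
and let $f(w)=[\bstart w \bend \in W_n]$ for $w \in \Theta^*$.

On such an input, the automaton begins by entering the first track.
After that, it can move to a later track only by the arc $5' \to 4$ of $\bend$
and by the arc $4 \to 1'$ of $\bstart$.
Hence, $f(w)=1$ if and only if $w$ can be crossed in each of the following three ways,
each time staying within one track:
from left to right in the first track, from the state $5$ to the state $5$;
from right to left in the second track;
and from left to right in the third track, from the state $1$ to the state $1$.
Call $w \in \Theta^*$ \emph{blocking} if $f(xwy)=0$ for all $x,y \in \Theta^*$.
Three kinds of strings over $\Theta$ will be used.

First, for $b=\langle A,B \rangle \in \Delta$,
let $\widehat{b}=\langle A \cup \{(5,5)\}, B \cup \{(4,4)\} \rangle$.
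These blocks reproduce the three-wire problem in the third track.

Secondly, identify $[m]$ with the first track.
For a row $r=(s,A)$ and a column $c=(B,Z)$ of $M^{(m)}$, let
\begin{align*}
	u_r &= \langle \id_{[3]} \cup \{(5,s)\}, \id_{[4]} \rangle \; (\id_{[n]}, \; \id_{[3]} \cup A), \\
	v_c &= (\id_{[4]} \cup B, \; \id_{[n]}) \; \langle \id_{[3]} \cup (Z \times \{5\}), \id_{[4]} \rangle.
\end{align*}
Then $u_r v_c$ is a string of three blocks.
It lets the second track pass, and has three wires in the third track.
If $M^{(m)}_{r,c}=1$, it can be crossed in the first track from $5$ to $5$.
If $M^{(m)}_{r,c}=0$, it is blocking.

Thirdly, for $\xi,\eta \in \{0,1\}$, let $e_{\xi\eta}$ be the block with the following arcs:
the wires $i \to i'$ and $i' \to i$, and the arcs $i \to 5'$ and $i' \to 4$, for all $i \in [3]$;
the arc $4 \to 5'$;
the arc $5 \to 5'$ if $\xi=1$; and the arc $4' \to 4$ if $\eta=1$.
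The blocks $e_{00}$, $e_{01}$ and $e_{10}$ are blocking.

Let $\mathcal{N}$ be the set of all nonempty concatenations
of the block $e_{11}$ and of the strings $u_r v_c$ with $M^{(m)}_{r,c}=1$.
By the above description of $f$,
\begin{equation}\label{eq_neutral}
	f(w_0 \widehat{b}_1 w_1 \ldots \widehat{b}_\ell w_\ell)=\gamma(b_1 \ldots b_\ell)
	\quad\text{for all } b_i \in \Delta \text{ and } w_i \in \mathcal{N}.
\end{equation}

The arcs between different tracks in $e_{\xi\eta}$ have no effect on $f$.
Their purpose is to make the combination $z=e_{11}-e_{10}-e_{01}+e_{00}$
have small rank even in contexts that do not respect the tracks.

\begin{lemma}\label{z_lemma}
Let $\chi$ be the characteristic function of $W_n$.
Then the matrix $(\chi(xzy))$, with $x$ and $y$ ranging over $\Gamma_n^*$, has rank at most $d$.
\end{lemma}
\begin{proof}
Let $g_{\xi\eta}=\chi(x e_{\xi\eta} y)$.
Removing the arcs of the block $e_{\xi\eta}$
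splits the graph of configurations into a left part and a right part.
Let $V$ be the set of terminals among $1, \ldots, 5$
that are reachable from the initial configuration within the left part.

If $V=\emptyset$, then all $g_{\xi\eta}$ are zero.
If $V$ contains one of $1, \ldots, 4$, then $5'$ is reachable without the arc $5 \to 5'$,
and $g_{\xi\eta}$ does not depend on $\xi$.
In both cases, $\chi(xzy)=0$.
Let $V=\{5\}$. Then $g_{00}=g_{01}=0$, and $\chi(xzy)=g_{11}-g_{10}$.

Let $V'$ be the set of terminals among $1', \ldots, 5'$
that are reachable from $5'$ within the right part.
If the accepting configuration is reachable from $5'$ within the right part, then $g_{11}=g_{10}=1$.
Assume that it is not.
If $V'$ contains one of $1',2',3'$, then $4$ is reachable without the arc $4' \to 4$, and $g_{11}=g_{10}$.
If $V'=\{5'\}$, then $g_{11}=g_{10}=0$.

It remains to consider $V'=\{4',5'\}$.
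Then $g_{10}=0$, and in $x e_{11} y$ the terminal $4$ is reachable.
Every arc of $e_{11}$ other than the three wires ends in $4$ or in $5'$.
So an accepting path visits $\{4,5'\}$,
and after its last such visit it crosses the block only along the wires.
The last visit cannot be to $5'$,
because neither a wire nor the accepting configuration is reachable from $5'$ within the right part.
Hence, $g_{11}=1$ if and only if the accepting configuration is reachable from $4$
in the graph formed by the two parts and the three wires.

Thus, the matrix is zero outside the intersection of a set of rows with a set of columns.
On this intersection, its entries are $\gamma(\widetilde{x}\widetilde{y})$, by Lemma~\ref{universal_lemma}.
\end{proof}

\subsection{Counting the states}

Every morphism from a free monoid to real matrices can be made block-triangular
with irreducible diagonal blocks, called its \emph{composition factors}.
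By the Jordan--H\"older theorem, their multiset is unique up to similarity.
If a linear combination of strings is mapped to zero by a morphism,
then it is mapped to zero by all its composition factors.

\begin{theorem}\label{lower_theorem}
For $n \geqslant 5$, every UFA for the language $W_n$ has at least $\rho(n)+\rho(n-4)$ states.
For $n \in \{3,4\}$, it has at least $\rho(n)+1$ states.
\end{theorem}
\begin{proof}
Let $(\alpha,\mu,\beta)$ be the representation of $\chi$ given by a UFA for $W_n$.
By Theorem~\ref{minimal_theorem}, $\mu$ is similar to a block-triangular morphism
with diagonal blocks $\mu_1,\mu_0,\mu_2$, where $\mu_0$ comes from a minimal representation.
By Theorem~\ref{PO_theorem}, $\dim \mu_0 \geqslant \rho(n)$.

Let $n \in \{3,4\}$, and suppose that the UFA has only $\rho(n)$ states.
Then $\mu$ itself is minimal.
For the block $e=\langle \id_{[3]},\id_{[3]} \rangle$,
the matrix $\mu(e)$ is idempotent,
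and it has rank at most $d$ by~\eqref{eq_rank_in_minimal} and Lemma~\ref{universal_lemma}.
Let $\mu(e)=CD$, as in Theorem~\ref{Flor_theorem}.
Inserting $e$ into a string of blocks from $\Delta$ does not affect acceptance.
So $(\alpha C, \; b \mapsto D\mu(b)C, \; D\beta)$
is a nonnegative representation of $\gamma$ of dimension at most $d$,
contrary to Lemma~\ref{three_wires_lemma}.

Now let $n \geqslant 5$ and $m=n-4$.
It is enough to show that $\mu_1$ or $\mu_2$ has dimension at least $\rho(m)$.

Call a state of the UFA \emph{useful} if it is reachable from an initial state by a string from $\bstart\Theta^*$,
and some string from $\Theta^*\bend$ is accepted from it.
For $a \in \Theta$, let $\nu(a)$ be the submatrix of $\mu(a)$ on the useful states.
The states reachable by strings from $\bstart\Theta^*$ are closed under transitions by $\Theta$,
and so are those among them that are not useful.
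Hence, $\nu$ is a diagonal block in a block-triangular form of the restriction of $\mu$ to $\Theta^*$.
With the restrictions $\alpha'$ of $\alpha\mu(\bstart)$ and $\beta'$ of $\mu(\bend)\beta$,
it forms a nonnegative representation of $f$.
Every path between useful states extends to an accepting computation.
Therefore, $\nu(w)=0$ for all blocking $w$,
and, by unambiguity, all entries of all matrices $\nu(w)$ are $0$ or $1$.

\begin{claim}\label{idempotent_claim}
There is a convex combination $p$ of strings from $\mathcal{N}$,
such that the matrix $P=\nu(p)$ is idempotent,
$P\nu(w)P=P$ for all $w \in \mathcal{N}$, and $\rank P \geqslant d+1$.
\end{claim}
\begin{proof}
The semigroup $\nu(\mathcal{N})$ is finite.
If $E$ is an idempotent in its minimal ideal, then $E\nu(\mathcal{N})E$ is a group with identity $E$.
Let $P$ be the average of the elements of this group, and let $p$ be a corresponding average of strings.
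Multiplying $P$ by an element of the group on either side leaves it unchanged.
Hence $P^2=P$, and $P\nu(w)P=P \cdot E\nu(w)E \cdot P=P$ for $w \in \mathcal{N}$.

Since $p$ is a convex combination, \eqref{eq_neutral} implies that
\begin{equation*}
	\alpha' P \nu(\widehat{b}_1) P \ldots \nu(\widehat{b}_\ell) P \beta'=\gamma(b_1 \ldots b_\ell).
\end{equation*}
Let $P=CD$, as in Theorem~\ref{Flor_theorem}.
Then $(\alpha' C, \; b \mapsto D\nu(\widehat{b})C, \; D\beta')$
is a nonnegative representation of $\gamma$ of dimension $\rank P$,
and Lemma~\ref{three_wires_lemma} applies.
\end{proof}

From now on, all morphisms are restricted to $\Theta^*$.

\begin{claim}\label{factor_claim}
Some composition factor $\lambda$ of $\nu$ with $\lambda(p) \neq 0$
is a composition factor of $\mu_1$ or of $\mu_2$.
\end{claim}
\begin{proof}
Let $\lambda_1, \ldots, \lambda_k$ be the composition factors of $\nu$ that are nonzero on $p$,
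listed with multiplicities.
Each $\lambda_i(p)$ is idempotent, and the rank of an idempotent matrix is its trace.
Hence $\sum_i \rank \lambda_i(p)=\rank P \geqslant d+1$.
Since $e_{11} \in \mathcal{N}$, and the other three terms of $z$ are blocking,
$\nu(pzp)=\nu(p)$, and thus $\lambda_i(pzp)=\lambda_i(p)$.

All $\lambda_i$ occur in $\mu$ with at least these multiplicities.
If the claim is false, then they all occur in $\mu_0$.
The rank of a block-triangular matrix is at least the sum of the ranks of its diagonal blocks, so
\begin{equation*}
	\rank \mu_0(z) \geqslant \rank \mu_0(pzp) \geqslant \sum_i \rank \lambda_i(p) \geqslant d+1.
\end{equation*}
However, $\rank \mu_0(z) \leqslant d$ by~\eqref{eq_rank_in_minimal} and Lemma~\ref{z_lemma}.
\end{proof}

Each string $u_r v_c$ is in $\mathcal{N}$ if $M^{(m)}_{r,c}=1$, and is blocking otherwise.
So $\nu(p u_r v_c p)=M^{(m)}_{r,c} \, \nu(p)$,
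and the factor $\lambda$ from Claim~\ref{factor_claim} satisfies
\begin{equation*}
	\lambda(p u_r) \cdot \lambda(v_c p) = M^{(m)}_{r,c} \, \lambda(p)
	\quad\text{for all } r \text{ and } c.
\end{equation*}
This expresses the Kronecker product $M^{(m)} \otimes \lambda(p)$
as a product of two matrices with inner dimension $\dim\lambda$.
As $\lambda(p) \neq 0$, it follows that $\dim\lambda \geqslant \rank M^{(m)} \geqslant \rho(m)$.
Then $\dim\mu_1+\dim\mu_2 \geqslant \rho(m)$, which completes the proof.
\end{proof}

For $n=1$ and $n=2$, Kapoutsis' transformation to DFA takes $\rho(1)=1$ and $\rho(2)=7$ states
(see Table~\ref{table_bounds}).
This gives the following answer to the question of when the rank bound is exact.

\begin{corollary}
$\tau(n)=\rho(n)$ if and only if $n \leqslant 2$.
\end{corollary}

\section{Small alphabets}\label{section_alphabets}

The witness languages in~\cite{PO} and in Section~\ref{section_lower} use very large alphabets.
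This turns out to be necessary.
Following Geffert and Okhotin~\cite{GeffertOkhotin,GeffertOkhotin_dfa},
let the one-way automaton remember the last symbol read.
Then its inquiries can be restricted to the configurations at one position,
and their records become much simpler.

\begin{theorem}\label{small_upper_theorem}
For every $n$-state 2NFA over an alphabet $\Sigma$,
there is an equivalent UFA with $(|\Sigma|+1) \cdot U'(n)$ states, where
\begin{equation*}
	U'(n)=\sum_{k=1}^n \frac{n!}{(n-k)!} \, k^{n-k} = O(1.77^n \, n!).
\end{equation*}
\end{theorem}
\begin{proof}
For $x \in \Sigma^*$, let $a$ be the last symbol of $\lmark x$.
Let $c_x$ be the backward table that $x$ would have
if the relation $\Rm_a$ were replaced with $\id_Q$ at the last position only.
Explicitly, $c_x(p)=\emptyset$ if $x$ is not live.
For a live $x$, consider the configurations at the last position and the paths within $\lmark x$.
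Then $c_x(p)=Q$ if $p$ is reachable from an initial configuration,
and otherwise $c_x(p)$ is the set of states from which $p$ is reachable in zero or more steps.
Thus $h_x(v)=c_x(\Rm_a^{-1}(\{v\}))$ for all $v$.
Furthermore, $q \in c_x(p)$ implies $c_x(q) \subseteq c_x(p)$,
and $p \in c_x(p)$ if $x$ is live.

Call a record \emph{reduced} if all $Z_j$ are empty and $v_j \in H_j \setminus H_{j-1}$ for all $j$.
It is specified by $v_1, \ldots, v_k$,
and by assigning each of the other states to one of the $k$ sets $H_j \setminus H_{j-1}$.
So there are $U'(n)$ reduced records.

Given $a$, an inquiry $I$ about $h_x$ is converted to an inquiry $I^a$ about $c_x$ as follows.
When $I$ asks about $v$, the new inquiry goes through the states $p \in \Rm_a^{-1}(\{v\})$ in increasing order,
and asks about each of them that is not in the current set $H$.
If, after a question about $p$, this state is still not in $H$, it answers \emph{no}.
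Otherwise, it gives the same answer as $I$.
Because of this check, no question is repeated, and all records in $\Rec(I^a)$ are reduced.
If $x$ is live, the check never fails, and the skipped questions would not change $H$.
If $x$ is not live, both inquiries answer \emph{no}.
Hence, $I^a$ gives the same answer on $c_x$ as $I$ does on $h_x$.

Let $b \in \Sigma$, and let $\sigma'$ be a reduced record.
Lemma~\ref{step_lemma}, applied to an auxiliary symbol with the relations $\Lm_b$ and $\id_Q$,
provides an inquiry $J_{b,\sigma'}$ that answers \emph{yes} on $h_x$ if and only if $c_{xb}$ fits $\sigma'$.
The states of the UFA are the pairs $(a,\sigma)$, with $a \in \Sigma \cup \{\lmark\}$ and $\sigma$ reduced.
The initial states are those $(\lmark,\sigma)$ for which $c_\epsilon$ fits $\sigma$.
There is a transition from $(a,\sigma)$ to $(b,\sigma')$ by $b$ if $\sigma \in \Rec(J_{b,\sigma'}^a)$,
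and $(a,\sigma)$ is accepting if $\sigma \in \Rec(I_{\rmark}^a)$.
By the same induction as in Theorem~\ref{upper_theorem},
there is one computation on $x$ ending in $(a,\sigma)$
if $a$ is the last symbol of $\lmark x$ and $c_x$ fits $\sigma$, and none otherwise.
So each string has $[x \in L(\mathcal{A})]$ accepting computations.

Finally, $\sum_n U'(n) s^n/n!=\sum_{k \geqslant 1} (se^s)^k$.
This series converges for $s=0.566$, and $1/0.566<1.77$.
\end{proof}

In particular, for large $n$, a language that requires $\rho(n)$ states
must be over an alphabet of more than $n!$ symbols.
For a fixed alphabet, Theorem~\ref{small_upper_theorem} is optimal up to an exponential factor.

\begin{theorem}\label{small_lower_theorem}
For every $n \geqslant 2$, there is an $n$-state 2NFA over an alphabet of at most six symbols,
for which every equivalent UFA has at least $b_n=\Omega(1.44^n \, n!)$ states.
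\end{theorem}
\begin{proof}
Restrict $\mathcal{A}_n$ to the symbols that occur in three blocks:
$\langle \pi,\pi^{-1} \rangle$, with $\pi$ being either the transposition $(1\,2)$ or the cycle $(1\,2 \ldots n)$,
and $\langle \id_{[n]} \cup \{(1,2)\}, \id_{[n]} \rangle$.
Strings of these blocks can permute the $n$ wires arbitrarily,
and can add an arc between any two wires.

Let $\mathcal{C}$ be a chain of nonempty proper subsets of $[n]$, possibly with no members.
There are $b_n$ such chains.
Let $w_{\mathcal{C}}$ be a string that keeps the wires in place,
and adds an arc $i \to j$ whenever every member of $\mathcal{C}$ containing $i$ also contains $j$.
The sets closed under these arcs are exactly $\emptyset$, $[n]$ and the members of $\mathcal{C}$.
Let $x_{\mathcal{C}}$ be $w_{\mathcal{C}}$, preceded by a permutation
that takes the source to a wire belonging to all members of $\mathcal{C}$.
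Let $y_{\mathcal{C}}$ be $w_{\mathcal{C}}$, followed by a permutation
that takes a wire outside all members of $\mathcal{C}$ to the sink.

If chains $\mathcal{C}$ and $\mathcal{D}$ have a common member,
then it separates the source from the sink in $x_{\mathcal{C}} y_{\mathcal{D}}$.
Otherwise, the only nonempty set closed under all arcs is $[n]$, and the sink is reachable.
Hence,
\begin{equation*}
	[x_{\mathcal{C}} y_{\mathcal{D}} \text{ is accepted}]
	=[\mathcal{C} \cap \mathcal{D}=\emptyset]
	=\sum_{\mathcal{E}} [\mathcal{E} \subseteq \mathcal{C}] \, (-1)^{|\mathcal{E}|} \, [\mathcal{E} \subseteq \mathcal{D}],
\end{equation*}
where the sum is over all chains.
When the chains are ordered by size,
the matrix $([\mathcal{E} \subseteq \mathcal{C}])$ is triangular with ones on the diagonal.
So the matrix of acceptance is nonsingular, and Schmidt's theorem applies.
\end{proof}

\section{Conclusion}

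Transforming an $n$-state 2NFA to a UFA takes between $\Omega(2.08^n (n!)^2)$ and $O(2.52^n (n!)^2)$ states.
Over a fixed alphabet of at least six symbols,
it takes between $\Omega(1.44^n \, n!)$ and $O(1.77^n \, n!)$ states.
Table~\ref{table_bounds} compares the bounds for unrestricted alphabets with the earlier ones.
The new upper bound is below the cost of determinization starting from $n=4$.

\begin{table}[h]
\caption{Bounds on $\tau(n)$ for small $n$.
The first and the last of the four bounds are as listed in~\cite{PO}.}
\label{table_bounds}
\begin{center}
\footnotesize
\begin{tabular}{|c|r|r|r|r|}
\hline
$n$ & \multicolumn{1}{c|}{lower bound $\rho(n)$} & \multicolumn{1}{c|}{\textbf{new lower bound}}
& \multicolumn{1}{c|}{\textbf{new upper bound}} & \multicolumn{1}{c|}{2NFA $\to$ DFA} \\
\hline
1 & 1 & -- & 1 & 1 \\
2 & 7 & -- & 8 & 7 \\
3 & 115 & 116 & 156 & 133 \\
4 & 3\,451 & 3\,452 & 5\,576 & 7\,891 \\
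5 & 164\,731 & 164\,732 & 318\,680 & 1\,613\,581 \\
6 & 11\,467\,387 & 11\,467\,394 & 26\,632\,452 & 1\,201\,168\,507 \\
7 & 1\,096\,832\,395 & 1\,096\,832\,510 & 3\,063\,308\,164 & 3\,360\,710\,751\,133 \\
8 & 138\,027\,417\,451 & 138\,027\,420\,902 & 464\,097\,771\,664 & 36\,005\,748\,492\,454\,531 \\
\hline
\end{tabular}
\end{center}
\end{table}

The exact tradeoff remains open, and so does the base of its exponential factor.
Theorem~\ref{lower_theorem} rules out the formula $\rho(n)$,
but the term it adds is only an inverse polynomial fraction of $\rho(n)$.
The reason is that the proof uses one copy of the three-wire problem, placed on a fixed set of states.
An exponential improvement by this method would need many copies in varying positions,
together with a proof that a UFA cannot share the extra states among them.
It would be interesting to know whether $\tau(n)/\rho(n)$ indeed grows exponentially.

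\begin{thebibliography}{99}

\bibitem{BenvenutiFarina} L. Benvenuti, L. Farina,
	``A tutorial on the positive realization problem'',
	\emph{IEEE Transactions on Automatic Control}, 49:5 (2004), 651--664.

\bibitem{BerstelReutenauer} J. Berstel, C. Reutenauer,
	\emph{Noncommutative Rational Series with Applications},
	Cambridge University Press, 2011.

\bibitem{Birget} J.-C. Birget,
	``Intersection and union of regular languages and state complexity'',
	\emph{Information Processing Letters}, 43:4 (1992), 185--190.

\bibitem{FlajoletSedgewick} P. Flajolet, R. Sedgewick,
	\emph{Analytic Combinatorics},
	Cambridge University Press, 2009.

\bibitem{Flor} P. Flor,
	``On groups of non-negative matrices'',
	\emph{Compositio Mathematica}, 21:4 (1969), 376--382.

\bibitem{GeffertOkhotin} V. Geffert, A. Okhotin,
	``One-way simulation of two-way finite automata over small alphabets'',
	\emph{NCMA 2013}.

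\bibitem{GeffertOkhotin_dfa} V. Geffert, A. Okhotin,
	``Deterministic one-way simulation of two-way deterministic finite automata over small alphabets'',
	\emph{DCFS 2021}, LNCS 13037, 26--37.

\bibitem{GoosKieferYuan} M. G\"o\"os, S. Kiefer, W. Yuan,
	``Lower bounds for unambiguous automata via communication complexity'',
	\emph{ICALP 2022}, LIPIcs 229, 126:1--126:13.

\bibitem{Kapoutsis} C. A. Kapoutsis,
	``Removing bidirectionality from nondeterministic finite automata'',
	\emph{MFCS 2005}, LNCS 3618, 544--555.

\bibitem{Kapoutsis_thesis} C. A. Kapoutsis,
	\emph{Algorithms and Lower Bounds in Finite Automata Size Complexity},
	Ph.D.\ thesis, Massachusetts Institute of Technology, 2006.

\bibitem{Leung} H. Leung,
	``Descriptional complexity of NFA of different ambiguity'',
	\emph{International Journal of Foundations of Computer Science}, 16:5 (2005), 975--984.

\bibitem{OpenAI_compl} OpenAI,
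	``An exponential state lower bound for two-way nondeterministic complementation'',
	preprint, \url{github.com/openai/math}, 2026.

\bibitem{OpenAI_det} OpenAI,
	``An exponential two-way deterministic state lower bound for one-way liveness'',
	preprint, \url{github.com/openai/math}, 2026.

\bibitem{PO_2dfa} S. Petrov, A. Okhotin,
	``On the transformation of two-way deterministic finite automata to unambiguous finite automata'',
	\emph{Information and Computation}, 295A (2023), article 104956.

\bibitem{PO} S. Petrov, A. Okhotin,
	``A lower bound on the state complexity of transforming two-way nondeterministic finite automata
	to unambiguous finite automata'',
	arXiv:2412.06283 (2024).

\bibitem{PPO} S. Petrov, F. Petrov, A. Okhotin,
	``On the rank of the communication matrix for deterministic two-way finite automata'',
	arXiv:2312.05909 (2023).

\bibitem{Raskin} M. Raskin,
	``A superpolynomial lower bound for the size of non-deterministic complement of an unambiguous automaton'',
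	\emph{ICALP 2018}, LIPIcs 107, 138:1--138:11.

\bibitem{Schmidt} E. M. Schmidt,
	\emph{Succinctness of Description of Context-Free, Regular and Unambiguous Languages},
	Ph.D.\ thesis, Cornell University, 1978.

\bibitem{Shepherdson} J. C. Shepherdson,
	``The reduction of two-way automata to one-way automata'',
	\emph{IBM Journal of Research and Development}, 3 (1959), 198--200.

\end{thebibliography}
\end{document}
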